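\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand\pair[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Commutator width in the first Grigorchuk group, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bartholdi, Groth and Lysenok proved with the help of a computer that
  the first Grigorchuk group $G$ and its branching subgroup $K$ have
  commutator width $2$. We give a short proof that uses no computer.
  The upper bound comes from one family of constrained equations that
  reproduces itself on passing to states. The lower bound comes from an
  explicit element of $[K,K]$ and the dihedral quotient of $G$ of order
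  $8$.
\end{abstract}
\maketitle

\section{Introduction}
A group $\Gamma$ has \emph{commutator width} $n$ if $n$ commutators,
and no fewer, suffice to express each element of its derived subgroup
$\Gamma'$ as a product. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

Let $G=\langle a,b,c,d\rangle$ be the first Grigorchuk group, recalled
in~\S\ref{ss:bg}, and let $K$ be the normal closure of $(ab)^2$. This
note contains a new proof of the following result.

\begin{thma}[Bartholdi, Groth and Lysenok~\cite{BGL}]\label{thm:main}
  Both $G$ and $K$ have commutator width $2$.
\end{thma}

The two upper bounds are deduced from a single statement about
equations whose variables are confined to cosets of $K$.

\begin{thma}\label{thm:good}
  Let $n\ge2$, and fix $2n$ cosets of $K$ in $G$, the first contained
  in $acG'$ and the third in $adG'$. As $X_1,\dots,X_{2n}$ range over
  these cosets, the values of $[X_1,X_2]\cdots[X_{2n-1},X_{2n}]$ form a
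  union of cosets of $K\times K$.
\end{thma}

The two lower bounds come from a single element of $K'$ that is not a
commutator in $G$. Besides the defining recursion and the relations
recalled in~\S\ref{ss:bg}, the only fact about $G$ that we quote is
$[G:K]=16$.

\subsection{Commutator width}
Lysenok, Miasnikov and Ushakov~\cite{LMU} gave an algorithm deciding
whether a quadratic equation in $G$ is solvable, and showed that the
commutator width of $G$ is finite. The exact value was found
in~\cite{BGL}; see also Groth's thesis~\cite{Groth}, which treats the
Gupta--Sidki group as well. The upper bound in~\cite{BGL} rests on a
machine classification of constraints into $90$ orbits (and $86$ in
genus $2$), followed by a machine search for a successor to each
relevant pair of an orbit and an element of $G'/K'$. The lower bound
rests on the character table of a quotient of order $2^{26}$. We do not
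revisit the further results of~\cite{BGL} on products of conjugates and
on subgroups.

Our strategy for the upper bound belongs to these papers. Constraints
modulo $K$, their splitting into states, and the possibility of making
all but boundedly many of them trivial come from~\cite{LMU}. The
repeated passage from genus $n$ to genus $2n-1$, and the treatment of
$K$ one state at a time, come from~\cite{BGL}. What is new is a choice
of constraints for which the successor is given by a formula, and a
direct proof of the lower bound. The element used in that proof was
found by decomposing into states the long word in~\cite[Figure~1]{BGL}
and simplifying the result; the proof does not refer to that word.

\subsection{Branched groups}\label{ss:bg}
The group $G$, introduced in~\cite{Grigorchuk}, acts faithfully on the
binary rooted tree. The generator $a$ exchanges the two maximal
subtrees, and $\pair{g_1,g_2}$ denotes the automorphism acting on them
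as $g_1$ and $g_2$. The other generators are
\[b=\pair{a,c},\qquad c=\pair{a,d},\qquad d=\pair{1,b}.\]
We have $a^2=1$ and $\pair{g_1,g_2}^a=\pair{g_2,g_1}$, and
$V=\{1,b,c,d\}$ is a Klein four-group. The subgroup $K$ has index $16$,
see~\cite[Chapter~VIII, Proposition~30]{Harpe}. It contains
\[N:=K\times K=\{\pair{k,k'}\mid k,k'\in K\},\]
as we shall see again in Lemma~\ref{lem:structure}; this is the sense
in which $G$ is branched over $K$.

\subsection{Sketch of proofs}
Passing to states turns an equation of genus $n$ into one of genus
$2n-1$. If the first variable lies in $acG'$, then multiplying its
partner by a power of $(ab)^2$ removes the obstruction modulo $N$ to
solving the new equation, and creates none for the old one. The
hypothesis of Theorem~\ref{thm:good} passes to the new equation. On
iterating, the genus grows exponentially while the length of the
constant grows at most linearly. The equation is then solvable for the
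simple reason that $N$ is finitely generated.

For the lower bound, we ask whether two elements $x,y$ generate a
cyclic subgroup of the dihedral group $G/\langle b\rangle^G$. We
exhibit one value of $[x,y]$ that forces the answer yes, and another
that forces the answer no. The element with these two states is not a
commutator.

\section{Equations}
In this section $\Gamma$ is a group, and $K$ is a normal subgroup such
that $\Gamma/K$ is nilpotent of class at most $2$.

\begin{defi}[Constrained products]
  For $x,y\in\Gamma$ put
  \[C(x,y)=\{[X,Y]\mid X\in xK,\ Y\in yK\}.\]
  A \emph{constrained product of genus $n$} is a product of $n$ sets of
  this form. The $2n$ entries are its \emph{constraints}.
\end{defi}

The substitutions $(x,y)\mapsto(y^{\pm1}x,y)$ and
$(x,y)\mapsto(x,x^{\pm1}y)$ will be called \emph{Nielsen moves}. They
preserve both $[x,y]$ and $\langle x,y\rangle$. The next lemma records
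them together with a standard handle slide.

\begin{lem}\label{lem:moves}
  \textup{(a)} The sets $C(x,y)$ commute with one another.

  \textup{(b)} Nielsen moves do not change $C(x,y)$.

  \textup{(c)} $C(u,v)\,C(x,y)=C(xu,w)\,C(x^w,w^{-1}y)$, where
  $w=xvx^{-1}$.
\end{lem}
\begin{proof}
  Each $C(x,y)$ lies in $\Gamma'$, and is invariant under conjugation
  by $\Gamma'$ because $\Gamma'$ is central modulo $K$. This gives~(a),
  and~(b) is clear. For~(c), multiply the identities
  \[[xu,w]=u^{-1}v^{-1}u\,w,\qquad
    [x^w,w^{-1}y]=w^{-1}v\,[x,y]\]
  to get $[u,v][x,y]$. The substitution
  $(u,v,x,y)\mapsto(xu,w,x^w,w^{-1}y)$ is an automorphism of the free
  group, so it maps a product of four cosets of $K$ onto another.
\end{proof}

\begin{lem}\label{lem:gather}
  Let $K\le H^+<H\le\Gamma$ with $[H:H^+]=2$. Let
  $\Pi=C(x,y)\prod C(u,v)$ have all its constraints in $H$, with
  $x\notin H^+$. Then $\Pi$ can be rewritten, with the same genus, so
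  that $x$ is replaced by an $H$-conjugate and all other constraints
  lie in $H^+$. Modulo $\Gamma'$, each $u$ that was outside $H^+$ is
  replaced by $xu$.
\end{lem}
\begin{proof}
  Nielsen moves bring the second entry of every factor into $H^+$,
  without changing the first entries that lie outside $H^+$. Now apply
  Lemma~\ref{lem:moves}(c) once for each factor $C(u,v)$ with
  $u\notin H^+$.
\end{proof}

\begin{cor}\label{cor:trivial}
  If $[\Gamma:K]=16$, then a constrained product of genus $m\ge4$ is
  equal to one of genus $4$ multiplied by $C(1,1)^{m-4}$.
\end{cor}
\begin{proof}
  Descend from $\Gamma$ to $K$ in four steps of index $2$. At each
  step, Lemmas~\ref{lem:moves} and~\ref{lem:gather} move the
  constraints of all remaining factors but one into the smaller
  subgroup. Set that factor aside.
\end{proof}

\section{Self-similar groups}
Every $g\in G$ has a unique form $\pair{g_1,g_2}a^i$ with
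$i\in\{0,1\}$ and $g_1,g_2\in G$. We call $g_1,g_2$ the \emph{states}
of $g$, and from now on the subscripts $1,2$ on a group element denote
its states. We call $g$ \emph{active} if $i=1$ and \emph{inactive}
otherwise. The inactive elements form a subgroup of index $2$,
generated by $b,c,d,b^a,c^a,d^a$, and each state maps this subgroup
onto $G$.

Let $|g|$ be the word length with respect to $a,b,c,d$. In a shortest
word the letter $a$ alternates with letters from $\{b,c,d\}$, and each
of the latter contributes at most one letter to each state. Hence
\begin{equation}\label{eq:length}
  |g_1|+|g_2|\le|g|+1.
\end{equation}

By Nielsen moves, every commutator can be written $[x,y]$ with $y$
inactive. If $x$ is inactive too, its states are $[x_1,y_1]$ and
$[x_2,y_2]$. The other case is as follows.

\begin{lem}\label{lem:split}
  Let $x$ be active and let $y,r$ be inactive. Then $[x,y]=r$ if and
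  only if
  \[[x_1x_2,y_1]=r_2^{x_2}r_1\qquad\text{and}\qquad y_2=y_1^{x_1}r_2.\]
\end{lem}
\begin{proof}
  We have
  \begin{equation}\label{eq:comm}
    [x,y]=\pair{(y_2^{-1})^{x_2}y_1,\ (y_1^{-1})^{x_1}y_2}.
  \end{equation}
  Solve the second coordinate for $y_2$, and substitute into the first.
\end{proof}

\section{The first Grigorchuk group}
We write $x\sim y$ to mean $xG'=yG'$, and put
\[t=[a,b]=\pair{ca,ac},\qquad z=[a,d]=\pair{b,b}.\]
Modulo $K$ the element $b$ is central, and $(ad)^4=z^2=1$. As
$[G:K]=16$, the group $G/K$ is the direct product of
$\langle b\rangle$, of order $2$, and the dihedral group
$\langle a,d\rangle$, of order $8$. In particular the previous sections
apply, $G'=\langle z\rangle K$, and $G/G'\cong\langle a\rangle\times V$.
The element $ac$ has order $4$ modulo $K$, and $(ac)^2\in zK$. Hence
\[acG'=acK\cup caK,\qquad L:=\langle ac\rangle K=G'\cup acG'.\]

\begin{lem}\label{lem:structure}
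  \textup{(a)} $N$ is the normal closure in $G$ of $[ac,t]$, which is
  conjugate to $\pair{1,t}$. In particular $N\le K$.

  \textup{(b)} $K/N=\langle t\rangle$ has order $4$, and
  $G'/N=\langle t\rangle\times\langle z\rangle$ has order $8$. The
  elements $t^2$ and $z$ are central modulo $N$.

  \textup{(c)} $L'\le N$ and $K'\le N\times N$.
\end{lem}
\begin{proof}
  We have $t^a=t^b=t^{-1}$ and $t^{ac}=\pair{ca,bad}$, so
  $[ac,t]=\pair{1,dabac}=\pair{1,t^{ac}}$. Conjugating by inactive
  elements and by $a$ gives~(a).

  Modulo $N$, therefore, $a$ and $b$ invert $t$ and $ac$ centralizes
  it. So $\langle t\rangle N$ is normal and equals $K$. The order of
  $t$ modulo $N$ is that of $ac$ modulo $K$. The involution
  $z=\pair{b,b}$ is central modulo $N$ because $b$ is central modulo
  $K$. This proves~(b).

  Finally $L/N$ is generated by the commuting elements $ac$ and $t$,
  and $K=\langle t\rangle N\le L\times L$. This proves~(c).
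\end{proof}

Let $\lambda\colon G'\to V$ be the homomorphism that is trivial on $N$
and sends $t\mapsto b$, $z\mapsto d$. Its kernel is
$\langle t^2\rangle N$, and it is invariant under conjugation. So
$\lambda[x,y]$ is multiplicative in each variable, and its values on
generators give
\begin{equation}\label{eq:lambda}
  \lambda[x,y]=v^jw^i\qquad\text{if }x\sim a^iv,\ y\sim a^jw,\quad v,w\in V.
\end{equation}
Let $\phi\colon V\to G/G'$ be the injective homomorphism
$b\mapsto ac$, $c\mapsto ad$, $d\mapsto b$. Then
\begin{equation}\label{eq:phi}
  x_1x_2\sim\phi(v)\quad\text{if }x\sim a^iv,\qquad\qquad
  y_1\sim y_2\sim\phi(\lambda(y))\quad\text{if }y\in G'.
\end{equation}
Indeed, both formulas compare homomorphisms. The first holds on
$a,b,c,d$, and the second on $t$, $z$ and $N$.

\subsection{Equations of large genus}
\begin{lem}\label{lem:large}
  There is a constant $A$ with the following property. Let $\Pi$ be a
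  constrained product of genus $n$ having a factor $C(x,y)$ with
  $x\sim ac$. If $g\in\Pi N$ and $n\ge A(|g|+1)$, then $g\in\Pi$.
\end{lem}
\begin{proof}
  We may assume $n\ge5$. Corollary~\ref{cor:trivial}, applied to the
  other factors, gives $\Pi=\Pi_0\,C(1,1)^{n-5}$, where $\Pi_0$ has
  genus $5$ and has the factor $C(x,y)$. By Lemma~\ref{lem:moves}(c) we
  have $C(1,1)C(x,y)=C(x,1)C(x,y)$. So
  \[\Pi=\Pi_0\,S^{n-5},\qquad S=C(x,1).\]
  Nielsen moves give $C(ac,1)=C(ac,ac)=C(1,ac)=C(ca,ac)=C(ca,1)$. Thus
  $S=C(ac,1)$ for every $x\sim ac$, and $S$ is invariant under
  conjugation by $G$. By Lemma~\ref{lem:structure} we have
  $1\in S\subseteq N$, and $S$ contains the conjugacy class of
  $\pair{1,t}$. This class generates $N$, and is closed under inversion
  since $t^a=t^{-1}$. Having finite index in $G$, the group $N$ is
  finitely generated and undistorted. So there is an integer $A_1$ such
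  that $k\in S^{A_1|k|}$ for all $k\in N$.

  Now $g\in\Pi N=\Pi_0N$. There are only finitely many possibilities
  for the pair of sets $(\Pi_0,gN)$, so $\Pi_0\cap gN$ contains an
  element $r$ whose length is at most some absolute constant $A_2$. If
  $n-5\ge A_1(|g|+A_2)$, then $r^{-1}g\in S^{n-5}$ and $g\in\Pi$.
\end{proof}

\subsection{Succeeding equations}
In the next statement, the products run over a finite list of pairs
$(u,v)$.

\begin{pro}\label{pro:successor}
  There is a constant $\kappa$ with the following property. Let
  $x\sim ac$, let $y$ and all the $u,v$ be inactive, and let
  \[\Pi=C(x,y)\prod C(u,v),\qquad g\in[x,y]\Big(\prod[u,v]\Big)N.\]
  Then there are $g^*,x^*,y^*,f\in G$ with $x^*\sim ad$ and
  $|g^*|\le|g|+\kappa$ such that the constrained product
  \[\Pi^*=C(x^*,y^*)\,\prod C(u_1,v_1)\,\prod C(u_2^f,v_2^f)\]
  satisfies $g^*\in\Pi^*N$, and such that $g^*\in\Pi^*$ implies
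  $g\in\Pi$.
\end{pro}
\begin{proof}
  Multiplying $x$ by an element of $N$, we may assume that $h:=x_2$
  lies in a fixed transversal of $K$ in $G$. Put
  \[g^*=g_2^hg_1,\qquad f=hg_1,\qquad x^*=x_1h.\]
  The length bound follows from~\eqref{eq:length}, and $x^*\sim ad$
  from~\eqref{eq:phi}. For any inactive $Q$, the states of $r=gQ^{-1}$
  satisfy
  \begin{equation}\label{eq:merge}
    r_2^hr_1=g^*\,(Q_1Q_2^f)^{-1}.
  \end{equation}

  \emph{Choice of $y^*$.} Let $P=\prod[u,v]$. Then
  $gP^{-1}\equiv[x,y]$ modulo $N$, so Lemma~\ref{lem:split}
  and~\eqref{eq:merge} give
  \begin{equation}\label{eq:congruence}
    g^*\equiv[x^*,y_1]\,P_1P_2^f
  \end{equation}
  modulo $K$. Replace $y$ by $yt^i$. This does not change $\Pi$. Nor
  does it change $[x,y]$ modulo $N$, because $x$, $t$ and $[x,y]$ lie
  in $L$, and $L/N$ is abelian. It replaces $y_1$ by $y_1(ca)^i$, and
  for the same reason
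  \[[x^*,y_1(ca)^i]=[x^*,(ca)^i]\,[x^*,y_1]^{(ca)^i}
    \equiv[x^*,ca]^i\,[x^*,y_1]\pmod N.\]
  By~\eqref{eq:lambda} we have $\lambda[x^*,ca]=b$, so $[x^*,ca]$
  generates $K/N$. We may therefore choose $i$ so
  that~\eqref{eq:congruence} holds modulo $N$. With this new $y$, put
  $y^*=y_1$. Then $g^*\in\Pi^*N$.

  \emph{Lifting a solution.} Suppose that $g^*\in\Pi^*$, say
  \[g^*=[X,Y]\,Q_1Q_2^f,\qquad X\in x_1hK,\quad Y\in y_1K,\quad
    Q_j\in\prod C(u_j,v_j).\]
  Since $K\times K\le K$, the element $Q=\pair{Q_1,Q_2}$ lies in
  $\prod C(u,v)$. Also $Q\equiv P$ modulo $N$, so $r=gQ^{-1}$ is
  congruent to $[x,y]$ modulo $N$. Put
  \[\tilde x=\pair{Xh^{-1},h}a,\qquad
    \tilde y=\pair{Y,\ Y^{Xh^{-1}}r_2}.\]
  Then $\tilde x\in xN$. By~\eqref{eq:comm} we have
  $r_2\equiv(y_1^{-1})^{x_1}y_2$ modulo $K$, so $\tilde y\in yN$.
  By~\eqref{eq:merge} we have $r_2^hr_1=[X,Y]$, so
  Lemma~\ref{lem:split} gives $[\tilde x,\tilde y]=r$. Hence
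  $g=[\tilde x,\tilde y]Q\in\Pi$.
\end{proof}

\subsection{Product of 2 commutators}
Call a constrained product \emph{good} if it has a factor $C(x,y)$ with
$x\sim ac$ and another factor $C(u,v)$ with $u\sim ad$.
Theorem~\ref{thm:good} says that $\Pi N=\Pi$ whenever $\Pi$ is good.

\begin{proof}[Proof of Theorem~\ref{thm:good}]
  Let $\Pi$ be good of genus $n$, and let $g\in\Pi N$. Apply
  Lemma~\ref{lem:gather} to the subgroup of inactive elements of $G$.
  Afterwards $x\sim ac$ is the only active constraint, and one of the
  other factors has first entry $u\sim ac\cdot ad\sim b$. Changing the
  constraints within their cosets of $K$, we may assume
  $g\in[x,y](\prod[u,v])N$.

  Proposition~\ref{pro:successor} now yields $g^*$, and a product
  $\Pi^*$ of genus $2n-1$. Three of the factors of $\Pi^*$ have first
  entries $x^*$, $u_1$ and $u_2^f$. Here $x^*\sim ad$, and
  $u_1u_2^f\sim\phi(b)=ac$ by~\eqref{eq:phi}. Applying
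  Lemma~\ref{lem:moves}(c) to the last two of these factors, we see
  that $\Pi^*$ is good.

  Since $g^*\in\Pi^*N$, we may repeat this step. After $k$ steps the
  genus is $2^k(n-1)+1>2^k$, and the constant has length at most
  $|g|+k\kappa$. For large $k$, Lemma~\ref{lem:large} shows that the
  last constant lies in the last product. Going back through the $k$
  steps gives $g\in\Pi$.
\end{proof}

\begin{cor}\label{cor:G}
  Every element of $G'$ is a product of two commutators in $G$.
\end{cor}
\begin{proof}
  By~\eqref{eq:lambda}, the elements $[ad,v]$ with $v\in V$ meet every
  coset of $\langle t^2\rangle N$ in $G'$. Modulo $N$ the element
  $ad=ac\cdot b$ inverts $t$, so $[ad,vt]\equiv t^2[ad,v]$. Thus every
  $g\in G'$ lies in $[ad,y]N$ for some $y\in G$. By
  Theorem~\ref{thm:good}, it lies in $C(ac,1)C(ad,y)$.
\end{proof}

\begin{cor}\label{cor:K}
  Every element of $K'$ is a product of two commutators in $K$.
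\end{cor}
\begin{proof}
  Let $g\in N$, and apply Proposition~\ref{pro:successor} with
  $(x,y)=(ac,1)$ and the single pair $(u,v)=(t,1)$. The product
  $\Pi^*=C(x^*,y^*)\,C(ca,1)\,C((ac)^f,1)$ is good, so $g^*\in\Pi^*$
  and $g\in C(ac,1)C(t,1)$. Therefore
  \[N\subseteq C(ac,1)C(1,1)=C(ca,1)C(1,1).\]
  Now let $k\in K'$. By Lemma~\ref{lem:structure}(c) we have
  $k_1\in C(ca,1)C(1,1)$ and $k_2\in C(ac,1)C(1,1)$. Pairing the two
  solutions gives $k=[X,Y][Z,W]$ with $X\in\pair{ca,ac}N=tN$ and
  $Y,Z,W\in N$. All four elements lie in $K$.
\end{proof}

\subsection{An element that is not a commutator}
Let a bar denote the map from $G$ to the dihedral group
$D=G/\langle b\rangle K$ of order $8$. Then $\bar b=1$ and
$\bar c=\bar d$, and $\bar z$ generates the centre of $D$. Let
$R=\langle\bar a\bar d\rangle$ be the cyclic subgroup of order $4$. The
elements outside $R$ invert it, and $\bar g\in R$ if and only if the
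class of $g$ in $G/G'$ lies in $\phi(V)=\{1,ac,ad,b\}$.

Let $\tau$ be the automorphism of $D$ exchanging $\bar a$ and $\bar d$;
it also inverts $R$. Let $\mu\colon G\to\mathbb Z/2$ be the
homomorphism with $\mu(a)=\mu(c)=0$ and $\mu(b)=\mu(d)=1$. For every
inactive $g$ we have
\begin{equation}\label{eq:tau}
  \bar g_2=\tau(\bar g_1),\qquad
  \bar g=(\bar a\bar d\bar a)^{\mu(g_1)}\,\bar d^{\,\mu(g_2)}.
\end{equation}
Again these formulas compare homomorphisms, and they hold on
$b,c,d,b^a,c^a,d^a$. The first also holds for active $g$, since $ga$
has the same states as $g$.

\begin{defi}[Cyclic pair]
  A pair $(x,y)$ of elements of $G$ is \emph{cyclic} if
  $\langle\bar x,\bar y\rangle$ is a cyclic subgroup of $D$.
\end{defi}

This property is invariant under Nielsen moves and conjugation. So we
only need to consider pairs in which $y$ is inactive, and we
distinguish two cases according to the activity of $x$.

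\begin{lem}\label{lem:active}
  Let $x$ be active and $y$ inactive, and suppose that both states of
  $r=[x,y]$ lie in $G'$. Put $x^*=x_1x_2$. Then $y\in G'$, and
  \[[x^*,y_1]=r_2^{x_2}r_1,\qquad \bar x^*,\bar y_1\in R,\qquad
    \bar r_1=\bar y_1^{\,\bar x_2}\,\bar y_1.\]
  Moreover $\bar y=\bar z$ if $y_1\sim b$ or $y_1\sim ad$, and
  $\bar y=1$ otherwise.
\end{lem}
\begin{proof}
  By~\eqref{eq:phi} we have $\lambda(r)=1$, so $y\in G'$
  by~\eqref{eq:lambda}. The first formula is Lemma~\ref{lem:split}, and
  the second follows from~\eqref{eq:phi}. Then
  $\bar y_2=\tau(\bar y_1)=\bar y_1^{-1}$, so~\eqref{eq:comm} gives the
  third. The last claim follows from $y_1\sim y_2$
  and~\eqref{eq:tau}.
\end{proof}

\begin{lem}\label{lem:z}
  If $[x,y]\in zt^2N$, then $x$ and $y$ generate $\langle a,d\rangle$
  modulo $G'$.
\end{lem}
\begin{proof}
  We may assume that $y$ is inactive. Since $\lambda[x,y]=d$,
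  formula~\eqref{eq:lambda} shows that $x$ is active and $y\sim d$. So
  modulo $G'$ they generate $\langle a,d\rangle$ or
  $\langle ac,d\rangle$. In the second case they lie in
  $\langle d,ac,t\rangle N$. This group is abelian modulo
  $\langle z\rangle N$, because $[ac,d]=z^c$, $[ac,t]\in N$ and
  $[t,d]=\pair{1,t^c}$. But $zt^2\notin\langle z\rangle N$.
\end{proof}

\begin{lem}\label{lem:noncyclic}
  Let $r=[x,y]$, and suppose that $r_2\in zt^2N$.

  \textup{(a)} If $r_1\in zN$, then $(x,y)$ is not cyclic.

  \textup{(b)} If $r_1\in zt^2N$, then $\mu(x)=\mu(y)=0$.
\end{lem}
\begin{proof}
  Both conclusions depend only on $\langle x,y\rangle$. In both cases
  $\lambda(r_1)=\lambda(r_2)=d$ and $\bar r_1=\bar z$.

  \emph{Suppose that $x$ and $y$ are inactive.} Apply Lemma~\ref{lem:z}
  to $r_2=[x_2,y_2]$. Nielsen moves induce all of $GL_2(\mathbb F_2)$
  on classes modulo $G'$, so we may assume $x_2\sim d$ and $y_2\sim a$.
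  By~\eqref{eq:tau}, the class of $x_1$ is $a$ or $ab$, and that of
  $y_1$ is $d$ or $c$. Since $\lambda[x_1,y_1]=d$, we have $y_1\sim d$.
  By~\eqref{eq:tau} again, $\bar y=\bar a\bar d\bar a$ and
  $\bar x\in\{\bar d,\bar z\}$. These are distinct involutions, which
  proves~(a). In case~(b), Lemma~\ref{lem:z} applied to
  $r_1=[x_1,y_1]$ gives $x_1\sim a$. Then $x_1x_2\sim y_1y_2\sim ad$,
  so $x\sim y\sim c$ by~\eqref{eq:phi}, as required.

  \emph{Suppose that $x$ is active and $y$ is inactive.}
  Lemma~\ref{lem:active} gives $y\in G'$ and
  $\bar y_1^{\,\bar x_2}\bar y_1=\bar z$ with $\bar y_1\in R$. This
  forces $\bar x_2\in R$ and $\bar y_1^2=\bar z$. So the class of $y_1$
  is $ac$ or $ad$. Also $\bar x^*=\tau(\bar x_2)\bar x_2=1$, so $x^*$
  is inactive. Since $\lambda[x^*,y_1]=\lambda(r_2)\lambda(r_1)=1$,
  formula~\eqref{eq:lambda} gives $x^*\sim1$, that is, $x\sim a$. This
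  proves~(b). In case~(a) we have $[x^*,y_1]=r_2^{x_2}r_1\in t^2N$.
  Since $x^*\in L$ and $L'\le N$, it follows that $y_1\notin L$, so
  $y_1\sim ad$. Hence $\bar y=\bar z$, while $\bar x\notin R$, and the
  pair is not cyclic.
\end{proof}

We now define
\[s=\pair{z,zt^2},\qquad q=\pair{zt^2,zt^2},\qquad p=\pair{q,t^2}.\]
The states of $t^2=\pair{(ca)^2,(ac)^2}$ lie in $zK$. So $s$ and $q$
lie in $t^2N\subseteq K$, and $p$ lies in $N$.

\begin{lem}\label{lem:cyclic}
  If $[x,y]=p$, then $(x,y)$ is cyclic.
\end{lem}
\begin{proof}
  If $x$ and $y$ are inactive, then $[x_1,y_1]=q$.
  Lemma~\ref{lem:noncyclic}(b) gives $\mu(x_1)=\mu(y_1)=0$, so
  $\bar x,\bar y\in\langle\bar d\rangle$ by~\eqref{eq:tau}.

  Suppose that $x$ is active, $y$ is inactive, and the pair is not
  cyclic. By Lemma~\ref{lem:active} we must have $\bar y=\bar z$ and
  $\bar x\notin R$. So the class of $y_1$ is $b$ or $ad$, and that of
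  $x$ is $a$ or $ab$. Furthermore
  \[[x^*,y_1]=(t^2)^{x_2}q\in N.\]
  If $x\sim ab$, then $x^*\sim ac$ and $\lambda[x^*,y_1]=b$, which is
  impossible. So $x\sim a$ and $x^*\sim1$. Applying~\eqref{eq:phi} to
  $xa\in G'$ gives $\bar x_2\in R$. Lemma~\ref{lem:active} then gives
  $\bar y_1^2=\bar q=1$, so $y_1\sim b$.

  Thus $x^*$ and $y_1$ are inactive. By~\eqref{eq:phi}, the states of
  $y_1\in bG'$ have classes $ae$ and $ce$ for some $e\in\phi(V)$. These
  two classes are $\{a,c\}$ or $\{ab,d\}$. By~\eqref{eq:lambda}, the
  map $\lambda$ never takes the value $b$ on a commutator with an entry
  in $cG'$ or $dG'$. So $\lambda\ne b$ on one of the states of
  $[x^*,y_1]$. On the other hand, $\lambda=c$ on the states of
  $(t^2)^{x_2}$, which are conjugates of $[a,c]^{\pm1}$, and
  $\lambda=d$ on the states of $q$. So $\lambda=cd=b$ on both states of
  $(t^2)^{x_2}q$, a contradiction.
\end{proof}

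\begin{pro}\label{pro:noncomm}
  The element $g=\pair{p,s}$ of $N$ is not a commutator in $G$.
\end{pro}
\begin{proof}
  Suppose that $g=[x,y]$ with $y$ inactive. If $x$ is inactive, then
  $(x_1,y_1)$ is cyclic by Lemma~\ref{lem:cyclic}, and $(x_2,y_2)$ is
  not cyclic by Lemma~\ref{lem:noncyclic}(a). But $\tau$ maps
  $(\bar x_1,\bar y_1)$ to $(\bar x_2,\bar y_2)$, a contradiction.

  If $x$ is active, Lemma~\ref{lem:active} gives a cyclic pair
  $(x^*,y_1)$ with commutator $s^{x_2}p$. Since $z$ and $t^2$ are
  central modulo $N$, the element $s^{x_2}$ has one state in $zN$ and
  one in $zt^2N$. Both states of $p$ lie in $t^2N$, so $s^{x_2}p$ also
  has one state in $zN$ and one in $zt^2N$. After conjugation by $a$ if
  necessary, this contradicts Lemma~\ref{lem:noncyclic}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Corollaries~\ref{cor:G} and~\ref{cor:K}, both widths are at most
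  $2$. The normal subgroup $K'$ of $G$ contains
  $[t,\pair{1,t}]=\pair{1,[ac,t]}$. By Lemma~\ref{lem:structure}(a) it
  therefore contains $1\times N$, and in particular $\pair{1,g}$, with
  $g$ as in Proposition~\ref{pro:noncomm}.

  Suppose that $\pair{1,g}=[x,y]$ with $x,y\in G$ and $y$ inactive.
  Then $g=[x_2,y_2]$ if $x$ is inactive, and $g^{x_2}=[x_1x_2,y_1]$ if
  $x$ is active. Both contradict Proposition~\ref{pro:noncomm}. So
  $\pair{1,g}\in K'\le G'$ is a commutator neither in $G$ nor in $K$,
  and both widths equal $2$.
\end{proof}

\end{document}
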